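# Essential hypersurfaces in affine manifolds with parallel volume, with an application to graph manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed affine $n$-manifold with a parallel volume form. Suppose that a cover of $M$ has nonzero homology in degree $n-1$ and that its holonomy preserves a nonconstant affine function. We show that this cover is the product of a line with a closed totally geodesic hypersurface. In dimension three it follows that $M$ is complete as soon as the holonomy of a single essential closed surface preserves such a function. There are analogous criteria for flat manifolds of signature $(2,2)$ and for symplectic affine four-manifolds. As an application we prove the Markus conjecture for graph manifolds with virtually solvable or faithful holonomy, and for all graph manifolds with one JSJ torus or one JSJ piece. For a general graph manifold we reduce the conjecture to one explicit configuration of Seifert pieces.

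---

An affine structure on an $n$-manifold $M$ is a flat torsion-free connection. It determines a developing map $\mathbf{dev}:\tilde M\to\mathbf R^n$, equivariant under a holonomy homomorphism $h:\pi_1(M)\to\mathrm{Aff}(\mathbf R^n)$. The structure is *complete* when $\mathbf{dev}$ is a diffeomorphism. It is *equi-affine* when it has a parallel volume form, that is, when all linear parts of the holonomy lie in $\mathrm{SL}(n,\mathbf R)$.

Markus conjectured that closed equi-affine manifolds are complete. The conjecture is listed as open in [1] and [5], even for $n=3$. Most known cases restrict the whole holonomy group.

- Fried, Goldman and Hirsch [7] treated nilpotent holonomy. Goldman and Hirsch [9] treated solvable holonomy of rank at most $n$.
- Carrière [2] treated linear holonomy of shrinkable dimension (*discompacité*) at most one. This includes equi-affine surfaces and flat Lorentzian manifolds.
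- Alexandre [1] proved completeness when the linear holonomy fixes a vector $e\neq0$ and has shrinkable dimension at most one on $\mathbf R^n/\mathbf Re$. In particular, a closed equi-affine three-manifold with a nonzero parallel vector field is complete.
- Diaf, Galiay and Hanounah [5] treated solvable and rank one holonomy for quotients of domains in $\mathbf R^n$.

Less is known about what the topology of $M$ forces. Choi [4] proved that the universal cover of a closed equi-affine three-manifold is diffeomorphic to $\mathbf R^3$. The conjecture holds for torus bundles by [9], and for Seifert manifolds by Carrière, Dal'bo and Meigniez [3] and Alexandre [1]. Graph manifolds are the next class. There one has information only about the subgroups carried by individual pieces, so a completeness criterion involving just a subgroup is needed. We obtain one as a consequence of Theorem 1 below.

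**Corollary 1.** *Let $M$ be a closed equi-affine three-manifold. Let $\Lambda\subset\pi_1(M)$ be isomorphic to the fundamental group of a closed aspherical surface. If $h(\Lambda)$ preserves a nonconstant affine function, then $M$ is complete.*

Here "preserves $f$" means that $f\circ h(\gamma)=f$ for all $\gamma\in\Lambda$. The surface need not be embedded or totally geodesic, and nothing is assumed about the rest of the holonomy.

The main theorem holds in every dimension.

**Theorem 1.** *Let $M$ be a closed equi-affine $n$-manifold, let $\Lambda$ be a subgroup of $\pi_1(M)$, and put $X=\tilde M/\Lambda$. Suppose that $H_{n-1}(X;\mathbf Z/2)\neq0$ and that $h(\Lambda)$ preserves a nonconstant affine function $f$.*

*Then the function $X\to\mathbf R$ induced by $f\circ\mathbf{dev}$ is a trivial fiber bundle. Its fibers are closed connected totally geodesic equi-affine hypersurfaces. If all these fibers are complete, so is $M$.*

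For trivial $\Lambda$ the theorem gives $H_{n-1}(\tilde M;\mathbf Z/2)=0$, so it extends the irreducibility statement of [4] to a large class of covers. The parallel volume form is needed, as the Hopf manifold with universal cover $\mathbf R^n-\{0\}$ shows.

The theorem also applies to the two other families of shrinkable dimension two discussed in [4].

**Corollary 2.** *Under the hypotheses of Theorem 1, $M$ is complete in each of the following cases.*

1. *$M$ is a flat pseudo-Riemannian manifold of signature $(2,2)$.*
2. *$M$ is a flat pseudo-Riemannian manifold with two negative directions, and the gradient of $f$ has nonpositive square.*
3. *$n=4$ and $M$ has a parallel symplectic form.*

A *graph manifold* is a closed irreducible orientable three-manifold whose JSJ pieces are all Seifert fibered. We call it *nongeometric* if it is not finitely covered by a Seifert manifold or a torus bundle. A *screw* is an element of $\mathrm{Aff}(\mathbf R^3)$ with no fixed point whose linear part has three distinct eigenvalues $1,\lambda,\lambda^{-1}$. A screw has exactly one invariant line, its *axis*.

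**Theorem 2.** *Let $M$ be a nongeometric graph manifold with an equi-affine structure. Then a finite cover of $M$ has a JSJ piece $\Sigma\times\mathbf S^1$, with $\chi(\Sigma)<0$, such that:*

- *(a) the holonomy of the fiber is a translation by a vector $e\ne0$;*
- *(b) the induced action of $\pi_1(\Sigma)$ on the plane $\mathbf R^3/\mathbf Re$ is faithful and has no global fixed point;*
- *(c) the fiber of each adjacent piece has as holonomy a screw with axis parallel to $e$.*

**Corollary 3.** *An equi-affine structure on a graph manifold $M$ is complete in each of the following cases.*

1. *The holonomy group is virtually solvable.*
2. *The holonomy homomorphism is injective.*
3. *The holonomy group contains no nontrivial translation.*
4. *The JSJ graph is a tree, and no regular fiber of a piece with hyperbolic base has holonomy of finite order.*
5. *The JSJ decomposition has only one piece, or only one torus.*

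Closed complete affine three-manifolds have virtually solvable fundamental group (Fried–Goldman [6]). For nongeometric $M$, Corollary 3 is therefore a nonexistence statement. For example, if two nontrivial torus knot exteriors are glued so that their fibers do not match, the resulting manifold has no equi-affine structure. Case (1) puts no bound on the solvable rank and no condition on the developing map.

We have not been able to exclude the configuration of Theorem 2. So this paper does not prove the Markus conjecture for all graph manifolds. It also leaves untouched the manifolds with hyperbolic pieces that contain no surface as in Corollary 1.

The proof of Theorem 1 combines three ideas from earlier work.

- We sweep a hypersurface by level sets and fill in the region behind it, as Choi fills drums in [4].
- We use the small ellipsoids of Carrière [2]. Instead of following their degeneration, we count their volumes, and this lets the argument run in a cover with nontrivial holonomy.
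- We use the homotopy invariance of volume for equivariant maps, due to Smillie [12] and Goldman–Hirsch [8].

In Section 1 we prove a compactness lemma and a volume bound. In Section 2 we use them to find a compact level hypersurface. Section 3 contains the proofs of Theorem 1 and Corollaries 1 and 2. In Section 4 we determine the possible holonomies of a Seifert fiber. In Section 5 we prove Theorem 2 and Corollary 3.

## 1. Regions of finite volume

We show here that certain regions bounded by a compact set and a level set of a convex function have compact closure. Lemma 1 reduces this to a volume bound, and Lemma 2 supplies the bound.

In Sections 1 and 2, $M$ is a closed equi-affine $n$-manifold, $\Lambda\subset\pi_1(M)$ is a subgroup, and $X=\tilde M/\Lambda$. We write $\omega$ for the standard volume form of $\mathbf R^n$ and for the parallel form it induces on $X$. We fix a Riemannian metric on $M$ and lift it to a complete metric on $X$. Distances refer to this metric, and volumes refer to $\omega$.

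One application needs a function that is not affine, so we allow slightly more.

**Definition 1.** A function $f:\mathbf R^n\to\mathbf R$ is a *convex height* if in some affine coordinates
$$f(x)=\varphi(x_1,\dots,x_{n-1})-x_n,$$
where $\varphi$ is smooth and convex.

Every nonconstant affine function is a convex height. A convex height is a trivial fiber bundle over $\mathbf R$ with fibers diffeomorphic to $\mathbf R^{n-1}$.

Let $f$ be a convex height preserved by $h(\Lambda)$. We also write $f$ for the submersion $X\to\mathbf R$ induced by $f\circ\mathbf{dev}$, and we put
$$X_c=\{x\in X: f(x)>c\}.$$

**Lemma 1.** *Let $S\subset X$ be compact, and let $W$ be a union of components of $X_c-S$. If $W$ has finite volume, then its closure in $X$ is compact.*

*Proof.* Cover $M$ by finitely many volume-preserving affine charts. Using Euclidean balls of a fixed small radius in these charts, we find $v>0$ with the following property. Each $x\in X$ has a neighborhood $B_x$ of diameter less than $1$ which an affine chart identifies with an ellipsoid of volume $v$ centered at $x$.

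In this chart, let
$$B_x^+=\{y\in B_x: df_x(y-x)\ge0\}.$$
This set is connected, contains $x$, and has volume $v/2$. By convexity, $f\ge f(x)$ on $B_x^+$. Hence if $x\in W$ is at distance greater than $1$ from $S$, then $B_x^+\subset W$.

If $W$ were unbounded, it would contain infinitely many points at distance greater than $2$ from one another and from $S$. The corresponding sets $B_x^+$ would be disjoint subsets of $W$, each of volume $v/2$, which is impossible. So $W$ is bounded, and its closure is compact because the metric is complete. ∎

**Lemma 2.** *Let $\Sigma$ be a compact $(n-1)$-manifold, possibly with boundary, and let $a<b$ be real numbers. Let $j:\Sigma\times(a,b]\to X$ be a smooth embedding with $f(j(p,t))=t$. Suppose that the restriction of $j$ to $\partial\Sigma\times(a,b]$ extends smoothly to $\partial\Sigma\times[a,b]$. Then the image of $j$ has finite volume.*

*Proof.* We may assume that $\Sigma$ is connected. The map $j$ induces a homomorphism $\rho:\pi_1(\Sigma)\to h(\Lambda)$. Since $\rho$ preserves $f$, it defines a smooth bundle over $\Sigma\times[a,b]$ whose fiber over $(p,t)$ is the level set $\{f=t\}\subset\mathbf R^n$.

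Sections of this bundle are the $\rho$-equivariant maps
$$F:\tilde\Sigma\times[a,b]\to\mathbf R^n\qquad\text{with } f(F(p,t))=t.$$
Since $\rho$ preserves $\omega$, the form $F^*\omega$ descends to $\Sigma\times[a,b]$.

The developing map gives a section $d$ over $\Sigma\times(a,b]$, and $d^*\omega=j^*\omega$. The restriction of $d$ to $\partial\Sigma\times(a,b]$ extends smoothly to $\partial\Sigma\times[a,b]$. The fibers are contractible, so this boundary section extends to a smooth section $F$ over all of $\Sigma\times[a,b]$.

Fix $c\in(a,b)$. Again by contractibility, $d$ and $F$ are joined over $\Sigma\times[c,b]$ by a smooth homotopy $G$ of sections that is constant on $\partial\Sigma\times[c,b]$. The form $G^*\omega$ on $\Sigma\times[c,b]\times[0,1]$ is closed.

- It vanishes on $\Sigma\times\{c,b\}\times[0,1]$, because $G$ maps these faces into level hypersurfaces.
- It vanishes on $\partial\Sigma\times[c,b]\times[0,1]$, because $G$ is independent of the last variable there.

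By Stokes' theorem,
$$\operatorname{vol} j(\Sigma\times[c,b])=\Big|\int_{\Sigma\times[c,b]}F^*\omega\Big|\le\int_{\Sigma\times[a,b]}|F^*\omega| .$$
The right side is finite and does not depend on $c$. ∎

## 2. Filling a closed hypersurface

We now try to fill a closed hypersurface of $X$, starting from its top and moving down through the levels of $f$. Section 1 prevents the filling from escaping to infinity at any finite level. So the process can fail only by producing a compact level hypersurface.

**Proposition 1.** *Suppose that $h(\Lambda)$ preserves a convex height $f$ and that $H_{n-1}(X;\mathbf Z/2)\ne0$. Then some level set of $f$ in $X$ has a compact component.*

*Proof.* Suppose that no level set has a compact component. Represent a nonzero class of $H_{n-1}(X;\mathbf Z/2)$ by a closed embedded hypersurface $S$, not necessarily connected.

Cut two copies of $X$ along $S$ and reglue them crosswise. This gives a double cover $X'\to X$ with a continuous section $s_0$ over $X-S$ that changes sheets across $S$.

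Call a continuous section over a subset of $X$ *admissible* if it agrees with $s_0$ outside some compact subset of $X$. There is no admissible section $s$ over all of $X$. Otherwise the closure of $\{s\ne s_0\}$ would be a compact manifold with boundary $S$.

Let $C$ be the set of real numbers $c$ for which there is an admissible section over $X_c$. It contains every $c\ge\max_S f$. Put $a=\inf C$.

*(i) An admissible section over $X_c$ is unique.* Two such sections differ on a set $U$ that is open and closed in $X_c$ and relatively compact in $X$. If $U$ were nonempty, $f$ would attain its maximum on $\overline U$ at a point of $X_c$, and hence at a point of the open set $U$. But $f$ is a submersion.

It follows that the admissible sections over the sets $X_c$, $c>a$, fit together to give a continuous section $s$ over $X_a$. Put
$$W=\{x\in X_a-S: s(x)\ne s_0(x)\}.$$
This is a union of components of $X_a-S$. For each $c>a$, the set $W\cap X_c$ is relatively compact.

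*(ii) The number $a$ is finite.* Let $m=\min_S f$, and suppose that $a<m$. For $a<c<m$, the set $W\cap\{f=c\}$ is open and closed in the level set and is relatively compact. It is therefore a union of compact components of the level set, and so it is empty. Thus $s=s_0$ on $\{a<f<m\}$. Extending $s$ by $s_0$ on $\{f<m\}$ gives an admissible section over $X$, which is impossible.

A compactly supported isotopy of $S$ does not change $C$. Indeed, it induces an isomorphism of the double covers that matches their distinguished sections outside a compact set. By Sard's theorem we may therefore assume that $a$ is a regular value of $f|S$. From now on $s$ and $W$ refer to this choice of $S$.

*(iii) The set $W$ is relatively compact.* Choose $b>a$ such that $f|S$ has no critical value in $[a,b]$. Choose a vector field $Z$ on $X$ with $Zf=1$ that is tangent to $S$ along $S\cap\{a\le f\le b\}$.

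Near each point of $S\cap X_a$, exactly one side of $S$ lies in $W$. So the closure $Q$ of $W$ in $X_a$ is a manifold with boundary $S\cap X_a$. The map $f:Q\cap\{f\le b\}\to(a,b]$ is proper. Hence the flow of $Z$ gives a diffeomorphism
$$j:\Sigma\times(a,b]\to Q\cap\{f\le b\},\qquad\Sigma=Q\cap\{f=b\},$$
with $f(j(p,t))=t$.

The flow lines through $\partial\Sigma$ stay in the compact manifold $S$, so they extend smoothly to the level $a$. By Lemma 2 the image of $j$ has finite volume. The rest of $W$ is relatively compact. Thus $W$ has finite volume, and Lemma 1 applies.

*(iv) The section extends below the level $a$.* Let $K$ be a compact set whose interior contains $\overline W\cup S$.

Each point of the level $a$ has arbitrarily small neighborhoods whose intersection with $X_a$ is nonempty and connected. So $s$ extends continuously to $\{f\ge a\}$. The extension agrees with $s_0$ outside the interior of $K$. Together with $s_0$, it defines a continuous section over the closed set
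$$A=\{f\ge a\}\cup(X-\operatorname{int}K).$$

A section of a covering over a closed subset of a manifold extends to an open neighborhood $O$ of that subset. Here $X-O$ is a compact subset of $K\cap\{f<a\}$. Hence $O$ contains $X_{a'}$ for some $a'<a$. The extended section is admissible over $X_{a'}$, which contradicts the definition of $a$. ∎

## 3. Product covers and completeness

When $f$ is affine, both $f$ and $-f$ are convex heights. We can then push a compact level hypersurface in both directions, and it sweeps out the whole cover.

*Proof of Theorem 1.* By Proposition 1, some level $\{f=c_0\}$ has a compact component $\Sigma$. Choose a vector field $Z$ on $X$ with $Zf=1$. Let $(a,b)$ be the largest open interval containing $c_0$ such that every flow line through $\Sigma$ reaches all the levels in $(a,b)$. The flow defines an open embedding
$$j:\Sigma\times(a,b)\to X,\qquad f(j(p,t))=t.$$

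Suppose that $a>-\infty$. The set $W=j(\Sigma\times(a,c_0))$ is open. It is also closed in $X_a-\Sigma$, because $j(\Sigma\times[c,c_0])$ is compact for each $c\in(a,c_0)$. By Lemma 2, $W$ has finite volume, and by Lemma 1 it is relatively compact. Hence all the flow lines continue past the level $a$ for a uniform time. This contradicts the choice of $a$.

So $a=-\infty$. The same argument for $-f$ gives $b=+\infty$. The image of $j$ is now open and closed in the connected manifold $X$, so $j:\Sigma\times\mathbf R\to X$ is a diffeomorphism.

Each fiber develops into a hyperplane $\{f=t\}$. Its holonomy preserves both $\omega$ and $df$, so it preserves a volume form on that hyperplane. Thus the fibers are totally geodesic and equi-affine.

If all fibers are complete, then $\mathbf{dev}$ maps each $\tilde\Sigma\times\{t\}$ diffeomorphically onto $\{f=t\}$. Hence $\mathbf{dev}$ is bijective, and $M$ is complete. ∎

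*Proof of Corollary 1.* By [4], $\tilde M$ is contractible. So $X=\tilde M/\Lambda$ is homotopy equivalent to a closed surface, and $H_2(X;\mathbf Z/2)\ne0$. The fibers given by Theorem 1 are closed equi-affine surfaces, and these are complete by [2]. ∎

*Proof of Corollary 2.* Let $e$ be the vector dual to $df$ under the metric or the symplectic form. The linear parts of $h(\Lambda)$ fix $e$, and the fibers are tangent to $e^\perp$.

Suppose that $e$ has negative square in (1) or (2), or positive square in (1). Then the fibers are flat Lorentzian manifolds, up to the sign of the metric. They are complete by [2].

In the remaining cases $e\in e^\perp$, so each fiber has a nonzero parallel vector field. Its linear holonomy acts on $e^\perp/\mathbf Re$ with determinant one, preserving a Lorentzian metric or, in (3), an area form on a plane. These groups have shrinkable dimension at most one, so the fibers are complete by [1].

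In every case Theorem 1 shows that $M$ is complete. ∎

## 4. The holonomy of a Seifert fiber

In this section $M$ is an *incomplete* closed equi-affine three-manifold. Corollary 1 then gives the following restriction, which we use repeatedly:

> $(*)$ No subgroup of $\pi_1(M)$ isomorphic to $\mathbf Z^2$ has holonomy preserving a nonconstant affine function.

A group of matrices is *neat* if the eigenvalues of each element generate a torsion-free multiplicative group. A finitely generated linear group over $\mathbf R$ has a neat subgroup of finite index [11, Theorem 6.11]. We pass to a finite cover and assume that $h(\pi_1(M))\subset\mathrm{GL}(4,\mathbf R)$ is neat. In particular the holonomy group is torsion-free.

**Proposition 2.** *Let $F\times\langle g\rangle\subset\pi_1(M)$, where $F$ is a nonabelian free group and $g$ has infinite order. Then $A=h(g)$ is of one of four types:*

- *(O) $A$ is the identity;*
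- *(P) $1$ is not an eigenvalue of the linear part of $A$, so that $A$ has a unique fixed point;*
- *(S) $A$ is a screw;*
- *(T) $A$ is a translation by a vector $e\ne0$.*

*In type (S), $h$ is not injective on $F$. In type (T), no nontrivial element of $F$ preserves a nonconstant affine function on the plane $\mathbf R^3/\mathbf Re$. In particular, $F$ acts faithfully on this plane and has at most one global fixed point there.*

*Proof.* Suppose that $A$ is not of type (O), (P) or (T). Its linear part $L$ is not the identity, and has determinant one and the eigenvalue $1$. By neatness, either $L$ has three distinct eigenvalues $1,\lambda,\lambda^{-1}$, or $L$ is unipotent.

In the first case the centralizer of $L$ in $\mathrm{GL}(3,\mathbf R)$ is abelian. In the second it preserves a complete flag. Either way $h(F)$ is solvable, so there is $a\in F-\{1\}$ with $h(a)=1$. The group $\Lambda=\langle a,g\rangle$ is isomorphic to $\mathbf Z^2$, and $h(\Lambda)=\langle A\rangle$. By $(*)$, $A$ preserves no nonconstant affine function.

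Suppose that $L$ has distinct eigenvalues. If $A$ had a fixed point, it would preserve the coordinate along the eigenline of $1$. So $A$ has no fixed point, and it is a screw.

Suppose that $L$ is unipotent. Then $A$ is the time-one map of an affine vector field $u\mapsto Nu+\beta$, with $N\ne0$ nilpotent. No nonzero linear form vanishes on both $\beta$ and the image of $N$, since $A$ would preserve it. Hence $N$ has rank two, and $N^2\beta,\ N\beta,\ \beta$ is a basis. In the corresponding coordinates the vector field is
$$y\,\partial_x+z\,\partial_y+\partial_z .$$
It preserves the two functions
$$f=\tfrac12z^2-y,\qquad w=x-yz+\tfrac13z^3 .$$
The function $f$ is a convex height, and $(w,f,z)$ is a global coordinate system on $\mathbf R^3$.

Since $\tilde M$ is contractible, $H_2(\tilde M/\Lambda;\mathbf Z/2)\neq0$. By Proposition 1, some level set of $f$ in $\tilde M/\Lambda$ has a compact component. But $w$ descends to a function without critical points on this component, which is absurd. So $L$ is not unipotent, and the list is complete.

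Finally, let $A$ be of type (T). The linear parts of $h(F)$ fix $e$, so $F$ acts on $\mathbf R^3/\mathbf Re$ by area-preserving affine maps. If $a\ne1$ preserved a nonconstant affine function on this plane, then $\langle a,g\rangle$ would contradict $(*)$. An area-preserving affine map of the plane with two fixed points is a transvection or the identity, and so it preserves such a function. This gives the last assertions. ∎

## 5. Graph manifolds

We now compare the types of adjacent Seifert pieces. Unless a piece as in Theorem 2 is present, we deform the developing map to an equivariant map of rank at most two. This forces the volume of $M$ to vanish.

*Proof of Theorem 2.* The group $\pi_1(M)$ contains a nonabelian free group, so $M$ is incomplete by [6]. Pass to a finite regular cover $M'$ with neat holonomy in which every JSJ piece is a product $\Sigma_v\times\mathbf S^1$, with $\Sigma_v$ orientable and $\chi(\Sigma_v)<0$. See [10] for the existence of such product covers.

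Let $\mathcal T$ be the Bass–Serre tree of the JSJ decomposition of $M'$. The stabilizer of a vertex $v$ is
$$G_v=F_v\times\langle g_v\rangle,$$
where $F_v\cong\pi_1(\Sigma_v)$ and $g_v$ is the fiber. Put $A_v=h(g_v)$. Proposition 2 assigns a type to each vertex.

If $v$ and $w$ are adjacent, then $g_v$ and $g_w$ generate a subgroup isomorphic to $\mathbf Z^2$ of the edge group. This restricts the pair of types in two ways.

- The types O–O, O–T and T–T cannot be adjacent. A group generated by at most two translations of $\mathbf R^3$ preserves a nonconstant affine function, contrary to $(*)$.
- The types P–S and P–T cannot be adjacent. A map commuting with an element of type (P) fixes its fixed point.

So every edge is of one of the kinds
$$\text{P–P},\qquad\text{P–O},\qquad\text{O–S},\qquad\text{S–S},\qquad\text{S–T}. \tag{1}$$

Let $v$ be of type (T), with vector $e$. Every neighbor $w$ is of type (S). The linear part of $A_w$ fixes $e$, so the axis of $A_w$ is parallel to $e$. Thus $v$ satisfies (a), (c), and the faithfulness in (b). It remains to find a vertex of type (T) for which $F_v$ has no fixed point in $\mathbf R^3/\mathbf Re$.

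Suppose there is none. To each vertex $v$ not of type (O) we attach a point or a line $E_v$, invariant under $h(G_v)$:

- in type (P), the fixed point of $A_v$;
- in type (S), the axis of $A_v$;
- in type (T), the line over the unique fixed point of $F_v$.

This assignment is equivariant. If $v$ and $w$ are adjacent and neither is of type (O), then $E_v=E_w$. For a P–P edge this holds because $A_w$ fixes $E_v$. For an edge with $w$ of type (S), it holds because $A_w$ preserves the line $E_v$, and a screw has only one invariant line.

We construct a smooth $h$-equivariant map $\Phi:\tilde M\to\mathbf R^3$ in three steps. At each step we extend a section of a flat bundle whose fibers are affine spaces, which can be done with a partition of unity.

1. On a piece of type (O), the fiber has trivial holonomy. Let $\Phi$ be the projection to $\tilde\Sigma_v$ followed by an equivariant map $\tilde\Sigma_v\to\mathbf R^3$. Choose this map so that it sends each boundary line into the set $E_w$ of the adjacent piece. By (1), that piece is not of type (O).
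2. On each remaining JSJ torus, let $\Phi$ take values in the common set $E_v=E_w$.
3. Extend $\Phi$ over each remaining piece with values in its set $E_v$.

We take $\Phi$ to be constant in the transverse direction on a collar of each torus, so that it is smooth.

The map $\Phi$ has rank at most two everywhere, so $\Phi^*\omega=0$. The homotopy $(1-t)\,\mathbf{dev}+t\,\Phi$ is equivariant, and $\omega$ is invariant under the holonomy. Stokes' theorem gives
$$0<\int_{M'}\mathbf{dev}^*\omega=\int_{M'}\Phi^*\omega=0,$$
a contradiction. ∎

*Proof of Corollary 3.* Completeness is unchanged by passing to finite covers. If $M$ is covered by a torus bundle or a Seifert manifold, it is complete by [9], [3] and [1]. So suppose that $M$ is nongeometric, and keep the notation above. We obtain a contradiction in each case.

By Theorem 2, there are adjacent vertices $v$ of type (T) and $w$ of type (S).

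Cases (1), (2) and (3) follow at once. The group $h(F_v)$ is free and nonabelian, so the holonomy is not virtually solvable. The homomorphism $h$ is not injective on $F_w$, by Proposition 2. The element $A_v$ is a nontrivial translation.

In case (4) there is no vertex of type (O). By the list of edges and the connectedness of $\mathcal T$, every vertex is then of type (S) or (T). Attach to each vertex the direction of its axis or of its translation vector. Adjacent vertices have the same direction, so all vertices determine one line $\mathbf Re$.

The whole group $\pi_1(M)$ acts on $\mathcal T$ and sends fibers to fibers. Hence it acts on $\mathbf Re$ through a character $\kappa:\pi_1(M)\to\mathbf R^*$. This character is trivial on each $G_u$, because $h(G_u)$ commutes with $A_u$, which is either a translation along $e$ or a screw acting on its axis by a nonzero translation.

The fundamental group of each JSJ piece of $M$ has a finite index subgroup contained in some $G_u$. For a twisted $I$-bundle over the Klein bottle, this follows by considering its boundary torus. So $|\kappa|=1$ on the fundamental group of every piece. These groups generate $\pi_1(M)$, since the JSJ graph is a tree. Therefore a cover of $M$ of degree at most two has a nonzero parallel vector field. By [1] it is complete, contrary to [6].

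In case (5), note that the type of a vertex depends only on the piece of $M$ below it. Since the types (S) and (T) both occur, $M$ has at least two pieces. So $M$ has exactly one JSJ torus, which separates a piece of type (S) from a piece of type (T). The hypotheses of case (4) then hold. ∎
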